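\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Conjugation and Zaremba's conjecture]
{Conjugation in $\SL_2(\Z/q\Z)$ and Zaremba's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof, for all moduli at once, of the counting
estimate behind Zhang's work on Zaremba's conjecture. It yields fractions of any
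prescribed denominator whose partial quotients are bounded outside a short middle
range. The last step to the conjecture, for which Zhang quotes Shkredov, is not
proved here.
\end{abstract}
\maketitle

\section{Introduction}

For coprime integers $0<a<q$, write
$$\frac aq=\cfrac{1}{a_1+\cfrac{1}{a_2+\dots+\cfrac1{a_n}}}=[a_1,\dots,a_n],
\qquad a_n\ge2,$$
and let $p_i/q_i=[a_1,\dots,a_i]$ be the convergents, with $p_0/q_0=0/1$.
Zaremba asked whether a suitable numerator always keeps the partial quotients
$a_i$ small.

\begin{conj}[Zaremba \cite{Zar72}]\label{Zaremba}
There is a constant $M$ such that for every $q\ge2$, some reduced fraction
$a/q\in(0,1)$ has $a_i\le M$ for all $i$.
\end{conj}

The proof announced by Zhang \cite{Zh26} has two steps.
\begin{enumerate}
\item[(I)] Count, with a power saving, the solutions of $ab\equiv1\pmod q$ when
$a$ and $b$ run over unions of intervals of length $q^\tau$.
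\item[(II)] Deduce the conjecture from this count. This step is quoted from
Shkredov \cite{Sh26}.
\end{enumerate}
Step (I) is the new content of \cite{Zh26}. There it rests on growth in $\SL_2$
to square free moduli, a sum-product theorem over quotients of rings of integers,
a gluing theorem for coprime moduli, and $l^2$-flattening. We prove it from
scratch (Theorem \ref{count}), using orthogonality relations, H\"older's
inequality and the divisor bound. There are no cases according to the
factorization of $q$. From it we deduce

\begin{theorem}\label{main}
For every $\epsilon>0$ there is $M$ with the following property. For every
$q\ge2$, some reduced fraction $a/q\in(0,1)$ has $a_i\le M$ for all $i$, except
possibly those with
$$q^{\frac12-\epsilon}<q_{i-1}<q_i<q^{\frac12+\epsilon}.$$
\end{theorem}

\emph{This falls short of a self-contained proof of Conjecture \ref{Zaremba}.}
The role of Step (II) is to remove the exceptional range. If that step is granted
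as it is used in \cite{Zh26}, then Theorem \ref{count} gives the full conjecture,
and the expansion theory of \cite{Zh26} is not needed. But we have no proof of
Step (II) of our own, and we could not complete the outline of it in
\cite[\S4]{Zh26}, for a reason given in \S\ref{middle}. No result below depends on
\cite{Sh26} or \cite{Zh26}.

Bourgain and Kontorovich \cite{BK14} proved the conjecture with $M=50$ for a set
of $q$ of density one, and Huang \cite{Hu15} lowered $50$ to $5$. For individual
$q$, the idea of controlling the two ends of the expansion through $a$ and
$a^{-1}\bmod q$ comes from Moshchevitin \cite{Mo07}. Moshchevitin, Murphy and
Shkredov \cite{MMS26} combined it with expansion in $\SL_2$, which goes back to
Helfgott \cite{He08}, and obtained the bound $O(\log q/\log\log q)$ for a class of
moduli containing the primes. Shkredov \cite{Sh26} announced an absolute bound for
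that class. On the Fourier side, Step (I) concerns bilinear forms in Kloosterman
sums. The bounds of Pascadi \cite{Pa25} and Blomer--Pascadi \cite{BP26} for such
forms hold for all moduli, and the range of \cite{BP26} corresponds to
$\tau>5/12$. Decorrelation of modular inverses is also used in the recent preprint
\cite{CLT26}, whose method we have not compared with ours.

In \S\ref{expansion} we bound one averaging operator on $\SL_2(\Z/q\Z)$. In
\S\ref{counting} we derive the count. In \S\ref{fractions} we prove Theorem
\ref{main} and discuss Step (II).

\begin{remark}
Several devices in \S\ref{expansion} are borrowed. The iteration
$g\mapsto gug^{-1}$, with $u$ unipotent, is the one in Shimizu's lemma on Fuchsian
groups \cite{Shi63}. Measuring a set through its traces and conjugacy classes is
an idea of Helfgott \cite{He08}. The closing appeal to large dimensions follows
Sarnak--Xue \cite{SX91} and Bourgain--Gamburd \cite{BG08}. What we add is that
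conjugation preserves positivity of operators, which replaces the
Balog--Szemer\'edi--Gowers theorem, and that Shimizu's iteration turns the trace
into a monomial, which replaces the sum-product theorem.
\end{remark}

\begin{remark}
Our constants are effective. We do not recover the general product theorem of
\cite{Zh26}, and our saving is a power of the interval length whose exponent
depends on $\tau$, whereas it is absolute there. This is harmless when $\tau$ is
fixed before $M$, as it is in the application.
\end{remark}

\section{Expansion by conjugation, $q$ arbitrary}\label{expansion}

Put $G=\SL_2(\Z/q\Z)$, and
$$u(x)=\mat{1&x\\0&1},\qquad w=\mat{0&-1\\1&0}.$$
All representations are unitary and finite dimensional. The \emph{level} of a
representation $\pi$ of $G$ is the least $Q\mid q$ such that $\pi$ factors through
$\SL_2(\Z/Q\Z)$. For an integer $N\ge1$, write $[N]=\{1,\dots,N\}$ and
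$$T_N=\frac1N\sum_{x\in[N]}\pi(u(x)).$$

\begin{theorem}[expansion]\label{gap}
For every $0<\tau\le1$ there is $\eta>0$ such that, if $\pi$ is an irreducible
representation of $G$ of level $q$ and $q^\tau\le N\le q^2$, then
$$\|T_N\,\pi(w)\,T_N^*\|\ll_\tau q^{-\eta}.$$
\end{theorem}

We will show that if this norm is large, then some matrix coefficient of $\pi$ is
large on about $q^{2+\tau/2}$ elements of $G$. Schur orthogonality allows only
about $q^2$.

\subsection{Preliminaries}
Fix $\tau$, and put $k=2\lceil1/\tau\rceil$, so that $N^{k/2}\ge q$. Throughout
\S\ref{expansion}, $\eta$ is small in terms of $\tau$, and $q$ is large in terms of
$\tau$ and $\eta$. We write $X\lesssim Y$ for $X\le q^{C\eta}Y$, where $C$ depends
on $\tau$ but \emph{not on} $\eta$. We call $b$ an \emph{almost unit} if
$\gcd(b,q)\lesssim1$. A product of boundedly many almost units is an almost unit.

Let $\omega(q)$ count the prime factors of $q$, and $d(q)$ its divisors. For fixed
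$e$, the divisor bound shows that $d(q)$, $e^{\omega(q)}$ and $q/\varphi(q)$ are
all $\lesssim1$. For $r\mid q$, the $e$-th power map on $(\Z/r\Z)^\times$, or on its
character group, is at most $2e^{\omega(q)}$-to-one. The next lemma reduces almost
units to units.

\begin{lemma}\label{units}
Let $a,b,y_1,\dots,y_l$ be integers with
$ay_1^{e_1}\cdots y_l^{e_l}\equiv b\pmod q$, where all $e_i\ge1$. Put
$D=\gcd(b,q)$ and $r=q/D$. Then $y_i=d_iz_i$, where $d_i\mid D$ and
$\gcd(z_i,r)=1$, and the class of $\prod z_i^{e_i}$ modulo $r$ is determined by
$a,b,d_1,\dots,d_l$.

In particular, $aX^2\equiv b\pmod q$ has at most $2^{\omega(q)+1}D^2$ solutions
modulo $q$.
\end{lemma}

\begin{proof}
Take $d_i=\gcd(y_i,q)$, so that $z_i$ is coprime to $q/d_i$, and put
$m=a\prod d_i^{e_i}$. The congruence reads $m\prod z_i^{e_i}\equiv b$. It forces
$d_i\mid\gcd(m,q)\mid D$, and it determines $\prod z_i^{e_i}$ modulo
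$q/\gcd(m,q)$, a multiple of $r$. For the last claim, there are at most $D$ choices
of $d_1$, then at most $2^{\omega(q)+1}$ choices of $X$ modulo $r$, and each has $D$
lifts modulo $q$.
\end{proof}

Let $c(g)$ denote the lower left entry of $g$. If $g\in G$ has first column
$(a,c)$, then
\begin{equation}\label{identities}
gu(y)g^{-1}=I+y\mat{-ac&a^2\\-c^2&ac},\qquad \Tr(u(y)g)=\Tr g+yc.
\end{equation}
The following bound is classical; compare \cite[Lemma 7.1]{BG08}.

\begin{lemma}\label{dimension}
If $\pi$ is irreducible of level $q$, then
$\dim\pi\ge\varphi(q)/2^{\omega(q)+1}$.
\end{lemma}

\begin{proof}
Write $\pi=\bigotimes_{p^e\|q}\pi_p$, where $\pi_p$ is a representation of
$\SL_2(\Z/p^e\Z)$ of level $p^e$. In this group the conjugates of $u(p^{e-1})$
generate the kernel of reduction modulo $p^{e-1}$. For $e=1$ this is generation by
elementary matrices. For $e\ge2$ the kernel is the additive group of trace zero
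matrices modulo $p$, and we use \eqref{identities} with
$(a,c)=(1,0),(0,1),(1,1)$. Hence $\pi_p(u(1))$ has an eigenvalue of order $p^e$,
and $\pi(u(1))$ has an eigenvalue $\zeta$ of order $q$. For every unit $a$, the
element $u(a^2)$ is conjugate to $u(1)$, so $\zeta^{a^2}$ is also an eigenvalue.
\end{proof}

\subsection{A positive operator}
Write $T=T_N$. Let $y_1,\dots,y_k$ be independent random integers, each distributed
as the difference of two independent uniform elements of $[N]$. Thus
$\E\,\pi(u(y_i))=T^*T$. Define
$$g_0=w^{-1},\qquad g_i=g_{i-1}u(y_i)g_{i-1}^{-1}\quad(1\le i\le k).$$
With $x,x'$ uniform in $[N]$, and all variables independent, put
$$\gamma=u(x)\,g_k\,u(-x'),\qquad S=\E\,\pi(\gamma)=T\,\E\pi(g_k)\,T^*.$$

\begin{lemma}\label{positive}
The operator $S$ is positive semidefinite, and
$\|S\|\ge\|T\pi(w)T^*\|^{2^k}$.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector, and put $\Phi(g)=\langle T\pi(g)T^*v,v\rangle$. For every
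fixed $g\in G$,
$$\E\,\Phi(gu(y_i)g^{-1})=\|T\pi(g^{-1})T^*v\|^2\ge|\Phi(g^{-1})|^2=|\Phi(g)|^2.$$
So $\E\Phi(g_1)=\|T\pi(w)T^*v\|^2$, and $\E\Phi(g_i)\ge|\E\Phi(g_{i-1})|^2$ by
Cauchy--Schwarz. Therefore
$\langle Sv,v\rangle=\E\Phi(g_k)\ge\|T\pi(w)T^*v\|^{2^k}$.
\end{proof}

\subsection{Traces}
Let $y_0$ be a further independent variable, uniform among the integers with
$|y_0|<N$. Put $\beta=u(y_0)g_k$ and $e_i=2^{k-i}$. By \eqref{identities} we have
$c(g_i)=-y_ic(g_{i-1})^2$ and $\Tr g_k=2$, so
\begin{equation}\label{monomial}
\Tr\beta-2=y_0\,c(\beta)=-y_0\,y_1^{e_1}\cdots y_k^{e_k}.
\end{equation}
Each $y_i$ is divisible by a given $d$ with probability at most $1/d+1/N$. Hence
\begin{equation}\label{gcd}
\Prob\big(\gcd(y_i,q)>L\big)\le d(q)\Big(\frac1L+\frac1N\Big).
\end{equation}
Since $N\ge q^\tau$ and $\eta$ is small, it follows that for any given
$\delta\gtrsim1$, all the $y_i$ are almost units outside an event of probability at
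most $\delta$.

\begin{lemma}\label{traces}
If $t-2$ is an almost unit, then $\Prob(\Tr\beta=t)\lesssim1/q$.
\end{lemma}

\begin{proof}
Fix $y_0$ and apply Lemma \ref{units} to \eqref{monomial}. Here
$r=q/\gcd(t-2,q)\gtrsim q$, and there are $\lesssim1$ choices of $d_1,\dots,d_k$.
Each value of $(y_1,\dots,y_k)$ has probability at most $N^{-k}$. So it suffices
to show that $\prod z_i^{e_i}$ lies in a given unit class modulo $r$ for
$\lesssim N^k/r$ tuples with $0<|z_i|\le N$.

For a Dirichlet character $\chi$ modulo $r$, put
$F(\chi)=\sum_{0<|z|\le N}\chi(z)$. By orthogonality, H\"older's inequality and the
bound for the fibers of $\chi\mapsto\chi^{e_i}$, the number of tuples is at most
$$\frac1{\varphi(r)}\sum_\chi\prod_{i=1}^k|F(\chi^{e_i})|
\le\max_i\frac1{\varphi(r)}\sum_\chi|F(\chi^{e_i})|^k
\lesssim\frac1{\varphi(r)}\sum_\chi|F(\chi)|^k.$$
The last expression is at most the number of solutions of
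$$z_1\cdots z_{k/2}\equiv z_{k/2+1}\cdots z_k\pmod r,\qquad0<|z_i|\le N.$$
There are $(2N)^{k/2}$ choices on the left. The product on the right then has at
most $2N^{k/2}/r+1\le3N^{k/2}/r$ possible values. Each is a nonzero integer of size
at most $q^k$, so it has $\lesssim1$ factorizations.
\end{proof}

\subsection{Growth}

\begin{proposition}[growth under conjugation]\label{growth}
Let $A,B\subset G$ and $\delta\gtrsim1$. If
$\Prob(h\gamma h^{-1}\in B)\ge\delta$ for every $h\in A$, then
$$|B|\gtrsim q^{1+\frac\tau2}|A|^{\frac12}.$$
\end{proposition}

\begin{proof}
We may assume $A\ne\emptyset$. For $g\in G$ and $z\in[N]$, write
$g^{(z)}=u(z)gu(-z)$. Let $p(g)$ be the proportion of pairs $(h,z)\in A\times[N]$
with $hg^{(z)}h^{-1}\in B$. Since $\gamma=(u(x-x')g_k)^{(x')}$, the hypothesis gives
$$\delta\le\frac1N\sum_{|y|<N}\E\,p(u(y)g_k)\le2\,\E\,p(\beta).$$
So $p(\beta)\ge\delta/4$ with probability at least $\delta/4$. By \eqref{monomial}
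and \eqref{gcd}, with probability at least $\delta/8$ we have in addition that
$\Tr\beta-2$ and $c(\beta)$ are almost units. By Lemma \ref{traces}, the elements
$\beta$ with these properties have $\gtrsim q$ distinct traces. Fix one such
$\beta$, write $t=\Tr\beta$ and $c=c(\beta)$, and let $B_t$ be the set of elements
of $B$ of trace $t$. It remains to show that
\begin{equation}\label{class}
|B_t|^2\gtrsim q^\tau|A|.
\end{equation}

By Cauchy--Schwarz, at least $(\delta/4)^2|A|N^2$ triples
$(h,z,z')\in A\times[N]^2$ satisfy
$$\alpha:=h\beta^{(z)}h^{-1}\in B_t,\qquad\alpha':=h\beta^{(z')}h^{-1}\in B_t.$$
By \eqref{gcd}, there remain $\gtrsim|A|N^2$ of them after we require $z-z'$ to be
an almost unit. We bound the number of these triples that give one pair
$(\alpha,\alpha')$.

First, \eqref{identities} gives
$$\Tr(\alpha\alpha'^{-1})=\Tr\big(u(z-z')\,\beta u(z'-z)\beta^{-1}\big)
=2+c^2(z-z')^2.$$
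By Lemma \ref{units} this leaves $\lesssim1$ values for $z-z'$ modulo $q$, and so
$\lesssim N(N/q+1)\le2N^2q^{-\tau}$ pairs $(z,z')$.

Next fix $(z,z')$. Then $h$ is determined up to right multiplication by an element
$m=(m_{ij})\in G$ commuting with both $\beta^{(z)}$ and $\beta^{(z')}$. Comparing the
first columns of $m\beta^{(z)}$ and $\beta^{(z)}m$, we find
$$c\,m_{12}=\beta^{(z)}_{12}\,m_{21},\qquad
c\,(m_{11}-m_{22})=(\beta_{11}-\beta_{22}+2cz)\,m_{21}.$$
The same equations hold for $z'$, so $2c(z-z')m_{21}=0$. Hence the almost unit
$b=2c^2(z-z')$ annihilates $m_{21}$, $m_{12}$ and $m_{11}-m_{22}$. Modulo
$q/\gcd(b,q)$, the matrix $m$ is therefore a scalar whose square is $1$. This leaves
at most $2^{\omega(q)+1}\gcd(b,q)^4\lesssim1$ choices for $m$.

Thus each pair in $B_t\times B_t$ comes from $\lesssim N^2q^{-\tau}$ triples, which
proves \eqref{class}.
\end{proof}

\subsection{Proof of Theorem \ref{gap}}
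Suppose that $\|T\pi(w)T^*\|\ge q^{-\eta}$. By Lemma \ref{positive}, $S$ has a unit
eigenvector $f$ with eigenvalue $\sigma\gtrsim1$. Put
$\psi(g)=\langle\pi(g)f,f\rangle$. As $S$ is positive semidefinite, every $h\in G$
satisfies
\begin{equation}\label{propagate}
\E\,\psi(h\gamma h^{-1})=\langle S\pi(h^{-1})f,\pi(h^{-1})f\rangle
\ge\sigma|\psi(h)|^2.
\end{equation}
Define
$$\delta_0=1,\qquad\delta_{j+1}=\tfrac12\sigma\delta_j^2,\qquad
A_j=\{g\in G:|\psi(g)|\ge\delta_j\},$$
and fix $J=J(\tau)$ with $(2+\tau)2^{-J}\le\tau/2$. Then $\delta_j\gtrsim1$ for
$j\le J$. Since $|\psi|\le1$, \eqref{propagate} shows that
$\Prob(h\gamma h^{-1}\in A_{j+1})\ge\delta_{j+1}$ for all $h\in A_j$. By
Proposition \ref{growth}, $|A_{j+1}|\gtrsim q^{1+\tau/2}|A_j|^{1/2}$ for $j<J$. As
$I\in A_0$, we obtain
$$|A_J|\gtrsim q^{(2+\tau)(1-2^{-J})}\ge q^{2+\frac\tau2}.$$
On the other hand, Schur orthogonality and Lemma \ref{dimension} give
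$$\delta_J^2|A_J|\le\sum_{g\in G}|\psi(g)|^2=\frac{|G|}{\dim\pi}\lesssim q^2.$$
Hence $q^{\tau/2}\le q^{C\eta}$ with $C=C(\tau)$, which is false for
$\eta<\tau/(2C)$. This proves the theorem for large $q$. The remaining $q$ are
absorbed in the implied constant. \qed

\section{Counting solutions to $ab\equiv1$}\label{counting}

An \emph{interval} in $\Z/q\Z$ is a set of consecutive residues, and its
\emph{length} is its cardinality.

\begin{theorem}\label{count}
For every $0<\tau\le1$ there is $\eta=\eta(\tau)>0$ with the following property.
For any $q$, if each of $A,B\subset\Z/q\Z$ is a disjoint union of intervals of
length at least $q^\tau$, then
$$\#\{(a,b)\in A\times B:ab\equiv1\ (\mathrm{mod}\ q)\}
=\frac{\varphi(q)}{q^2}|A||B|+O_\tau\big(q^{-\eta}\sqrt{|A||B|}\big).$$
\end{theorem}

The congruence counted in \cite[\S3]{Zh26} is $(a+2j)(b+2j)\equiv1$, summed over
$j$. To obtain that version, apply the theorem to $A+2j$ and $B+2j$ for each $j$.

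\begin{proof}
Let $N=\lceil q^{\tau/2}\rceil$, $T=T_N$ and $P=T_q$. Thus $P$ is the orthogonal
projection onto the vectors fixed by all $u(x)$. We claim that, for a suitable
$0<\eta\le\tau/4$, \emph{every} representation $\pi$ of $G$ satisfies
\begin{equation}\label{complete}
\|T\pi(w)T^*-P\pi(w)P\|\ll_\tau q^{-\eta}.
\end{equation}
We may assume that $\pi$ is irreducible, of level $Q$ say. If $Q\le\sqrt N$, then
$\|T-P\|\le Q/N\le q^{-\tau/4}$, because $\pi(u(x))-P$ has norm at most $1$ and sums
to zero over any $Q$ consecutive values of $x$. If $Q>\sqrt N$, then
$Q^{\tau/2}\le N\le Q^2$. So Theorem \ref{gap}, applied modulo $Q$, bounds
$\|T\pi(w)T^*\|$ by a constant times a fixed negative power of $Q>q^{\tau/4}$. The
same bound holds for $P\pi(w)P=PT\pi(w)T^*P$. This proves \eqref{complete}.

Now let $\pi$ be the permutation representation on $l^2(\mathbb P^1(\Z/q\Z))$, and
identify $a\in\Z/q\Z$ with $[a:1]$. Then $u(x)a=a+x$, and $wa=-b$ exactly when
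$ab\equiv1$. So the number we want is
$\langle\pi(w)\mathbf 1_A,\mathbf 1_{-B}\rangle$.

The set $A$ consists of at most $|A|q^{-\tau}$ intervals. A shift by $x\in[N]$
therefore changes $\mathbf 1_A$ in at most $2N|A|q^{-\tau}$ places, and
$\|T^*\mathbf 1_A-\mathbf 1_A\|\ll q^{-\tau/4}|A|^{1/2}$. The same holds for $-B$.
Up to errors $O_\tau(q^{-\eta}\sqrt{|A||B|})$, we may thus replace our count by
$\langle T\pi(w)T^*\mathbf 1_A,\mathbf 1_{-B}\rangle$, and then, by
\eqref{complete}, by
\[
\langle\pi(w)P\mathbf 1_A,P\mathbf 1_{-B}\rangle
=\frac{|A||B|}{q^2}\langle\pi(w)\mathbf 1_{\Z/q\Z},\mathbf 1_{\Z/q\Z}\rangle
=\frac{\varphi(q)}{q^2}|A||B|.\qedhere
\]
\end{proof}

\section{From counting to continued fractions}\label{fractions}

\subsection{The two ends}
We follow the scheme of \cite{Mo07,MMS26}. A standard Cantor construction takes
the place of the dimension estimates used there. In this section $\|\cdot\|$ is the
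distance to the nearest integer. Fix $0<\epsilon<\frac12$, put $t=q^{1/2-\epsilon}$,
and let
$$Z_M=\{a\in\Z/q\Z:\ x\|xa/q\|\ge1/M\text{ for all integers }1\le x\le t\}.$$

\begin{lemma}\label{cantor}
For every $\theta>0$ there is $M$ such that, for large $q$, the set $Z_M$ contains a
disjoint union $A$ of intervals of length at least $q^\epsilon$, with
$|A|\ge q^{1-\theta}$.
\end{lemma}

\begin{proof}
Choose an integer $R\ge3$ with $1-2/R\ge R^{-\theta/2}$, and put $M=4R^2$. Cut
$[0,1)$ into $R$ equal half-open intervals. At step $j=1,2,\dots$, cut each
surviving interval, which has length $R^{-j}$, into $R$ equal parts. Delete the
parts that meet one of the sets
$$\Big\{\xi:\Big|\xi-\frac rs\Big|<\frac1{Ms^2}\Big\},\qquad
\gcd(r,s)=1,\quad R^{j-1}\le2s^2<R^j.$$
These sets have length at most $R^{-j-1}$, and their centers are more than
$2R^{-j}$ apart. So each interval meets at most one of them, and loses at most two
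parts.

Stop after the first step $j$ with $R^j>2t^2$. Then $R^j\le2Rt^2\le q$, and the
surviving set has measure at least $(1-2/R)^j\ge q^{-\theta/2}$. Its points $\xi$
satisfy $x\|x\xi\|\ge1/M$ for $1\le x\le t$. Each surviving interval contains at
least $\frac12qR^{-j-1}\ge q^{2\epsilon}/(4R^2)\ge q^\epsilon$ points $a/q$. Their
numerators form the required set, since
$\frac12q^{1-\theta/2}\ge q^{1-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By enlarging $M$ we may assume that $q$ is large. Take $\eta=\eta(\epsilon)$ from
Theorem \ref{count}, and take $M$ and $A$ from Lemma \ref{cantor} with
$\theta=\eta/2$. With $B=A$, the main term in Theorem \ref{count} exceeds the error
term. So there are $a,b\in Z_M$ with $ab\equiv1\pmod q$.

Write $a/q=[a_1,\dots,a_n]$. For $1\le i\le n$, put $x=q_{i-1}$ and
$y=|q_{i-1}a-p_{i-1}q|$. Then $1\le y\le q/q_i$ and $q_i\ge a_ix$, so
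$xy/q\le1/a_i$. Since $ax\equiv\pm y$ and $by\equiv\pm x$, both $x\|xa/q\|$ and
$y\|yb/q\|$ are at most $1/a_i$. If $a_i>M$, this forces $x>t$ and $y>t$. Hence
$t<q_{i-1}<q_i<q/t$.
\end{proof}

\subsection{The middle range}\label{middle}
In the outline of Step (II) in \cite[\S4]{Zh26}, a Cantor type set $A$ of size
$q^{1-O(1/M)}$ is cut into short intervals, whose length is a fixed power of $q$. In
nearly every short interval of one block, an element $a$ with $a^{-1}\in A$ is
chosen. A contradiction is then drawn from the assumption that each chosen $a/q$ has
a partial quotient exceeding a constant $\tilde M$. However, Theorem \ref{count}
shows that such choices do exist when $M$ is large.

\begin{proposition}\label{bad}
Fix $0<\tau\le\frac12$ and $\tilde M\ge1$, let $\eta=\eta(\tau)$ be as in Theorem
\ref{count}, and let $q$ be large. Suppose that $A$ is a disjoint union of intervals
$I$ of length at least $q^{2\tau}$, and that $|A|\ge q^{1-\eta/4}$. Then, apart from
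intervals of total length at most $q^{-\eta}|A|$, each $I$ contains a unit $a$ such
that $a^{-1}\in A$ and $a/q$ has a partial quotient $a_i>\tilde M$ with
$q_{i-1}\le\sqrt q$.
\end{proposition}

\begin{proof}
Put $K=\tilde M+2$. Regard $I$ as a set of consecutive integers, with midpoint
$q\xi$, and put $X=(10Kq/|I|)^{1/2}\le\sqrt q$. By Dirichlet's theorem there is a
reduced fraction $r/s$ with $s\le X$ and $|\xi-r/s|\le1/(sX)$. Consider the open
interval of radius $1/(2KX^2)$, centered at $\xi$ if $s\le X/(2K)$ and at $r/s$
otherwise. In both cases its points $\xi'$ satisfy
$$\Big|\xi'-\frac rs\Big|<\frac1{Ks^2},\qquad
|\xi'-\xi|\le\frac{3K}{X^2}=\frac{3|I|}{10q}.$$
The integers $a$ with $a/q$ in this interval form an interval $I'\subset I$ of
length at least $|I|/(20K^2)\ge q^\tau$. If $a\in I'$ is a unit, then $r/s$ is a
convergent of $a/q$ by Legendre's theorem, with $s=q_{i-1}$ say. The inequality
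$|a/q-r/s|\ge1/((a_i+2)s^2)$ then gives $a_i>\tilde M$.

Let $E$ be the union of those $I'$ that contain no inverse of an element of $A$.
Theorem \ref{count}, applied to $E$ and $A$, gives $|E||A|\le q^{2-2\eta+o(1)}$. So
the corresponding intervals $I$ have total length at most
$20K^2|E|\le q^{-\eta}|A|$.
\end{proof}

A proof of Step (II) must therefore use more than one badly behaved element from
each short interval. This observation concerns only the outline in \cite{Zh26}. We
have not checked the full argument in \cite{Sh26}, and we make no claim about it.

\end{document}
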